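# Flip the shorter path: a short proof of $(\Delta+1)$-edge coloring in $\tilde O(mn^{1/3})$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Carmon, Costa, Solomon and Zhang proved that a simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$ can be $(\Delta+1)$-edge colored in $\tilde O(mn^{1/3})$ time with high probability. We give a short, self-contained proof. Vizing's argument offers two alternating paths, and flipping either one lets us color another edge. We always flip the shorter one, and the Cauchy–Schwarz inequality bounds its expected length. The algorithm consists of this one recoloring step inside one recursion.

## 1. Introduction

We prove the main theorem of [6] at full strength.

**Theorem 1.** *There is a randomized algorithm that, given a simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$, computes a proper edge coloring with $\Delta+1$ colors. Its output is always correct. For every fixed $k$, it runs in $O(mn^{1/3}\log^5 n)$ time with probability at least $1-n^{-k}$.*

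### Previous results

Vizing's proof [12] gives an $O(mn)$ time algorithm. Arjomandi [2] and Gabow, Nishizeki, Kariv, Leven and Terada [10] improved this to $\tilde O(m\sqrt n)$. Sinnamon [11] gave a simple randomized $O(m\sqrt n)$ algorithm.

In 2024, Bhattacharya, Carmon, Costa, Solomon and Zhang [6] obtained $\tilde O(mn^{1/3})$, and Assadi [3] independently obtained $\tilde O(n^2)$. Bhattacharya, Costa, Solomon and Zhang [7] then obtained $\tilde O(mn^{1/4})$. The best known bounds are due to Assadi, Behnezhad, Bhattacharya, Costa, Solomon and Zhang: $O(m\log\Delta)$ with high probability [4], and $m^{1+o(1)}$ deterministically [5].

The proofs of Theorem 1 known to me follow three routes.

- **The original proof [6]** tries four recoloring procedures. It analyzes them using trees of fans, branching numbers and a congestion threshold. It treats vertices of high and low degree differently, and it has separate routines for small $\Delta$, large $\Delta$, the initial coloring and the last edges.
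- **The proof in [7]** simplifies and strengthens the main lemma of [6]. It obtains its initial coloring from the $(\Delta+O(\log n))$-coloring algorithm of [3], and it colors the last edges by separate routines, including multi-step Vizing chains.
- **The near-linear algorithm [4]** moves many uncolored edges along Vizing chains until they meet and form "u-fans". It then gives many u-fans a common pair of missing colors, while protecting those already processed. The algorithm of [5] builds on this framework.

### What is new

The contribution is a simpler proof; the running time is not new, and that of [4] is better. Two ideas replace the machinery above.

1. **Flip the shorter of two paths** (Lemmas 2 and 3). The main obstacle in [6] is that many fans can lead to the same long alternating path. We allow this to happen. A choice is expensive only if *both* of its paths are long, and distinct choices with the same colors give distinct ordered *pairs* of starting vertices. Counting these pairs bounds the cost, even in very irregular graphs.
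2. **Delete a few vertices before each Euler split** (Section 4). The recursion then never uses too many colors, and the edges it leaves uncolored have a small vertex cover.

The recoloring step never fails, and it carries no information from one step to the next beyond the coloring itself. It is used for every $\Delta$ and for every edge. The proof quotes no result about edge coloring, not even Vizing's theorem.

### Borrowed ideas

Fans and alternating paths are due to Vizing [12]. Lemma 2 adapts his argument and the u-fan argument of [10]. The insight that uncolored edges with a small vertex cover offer many choices comes from [6], which also uses both kinds of paths, in separate cases. Sampling the cover at a rate of about $1/\Delta$ appears in [7]. We complete the sample as in the standard dominating set argument [1, §1.2]. Choosing a random uncolored edge and a random missing color, and the resulting first bound in Lemma 3, follow [11]. Summing a minimum over pairs is reminiscent of [8]. Euler splitting comes from [9, 2, 10].

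**Model.** We use a word RAM that can draw uniform random integers. Graphs are given as lists of edges, and isolated vertices are ignored.

## 2. Paths and fans

In Sections 2 and 3, $H$ is a simple graph with $h$ edges and at most $n$ vertices. All its degrees are less than an integer $q\le n$. Some of its edges are properly colored with colors from $\{1,\dots,q\}$.

For a vertex $v$, let $M(v)$ be the set of colors *missing* at $v$, that is, used on no edge at $v$. Let $d(v)$ be the number of uncolored edges at $v$. Since $\deg v<q$,
$$|M(v)|>d(v). \tag{1}$$
Put $c(v)=\min M(v)$.

**Paths.** Let $\alpha\in M(v)$ and let $\beta$ be any color. Let $P(v,\alpha,\beta)$ be the component containing $v$ in the subgraph of edges colored $\alpha$ or $\beta$. It is a path that starts at $v$, and its edges are colored $\beta,\alpha,\beta,\dots$. It has no edges if $\beta\in M(v)$. Any vertex on it that misses $\alpha$ or $\beta$ is one of its ends.

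To *flip* the path is to exchange $\alpha$ and $\beta$ on its edges. The coloring stays proper. The flip exchanges the roles of $\alpha$ and $\beta$ in $M(z)$ for each vertex $z$ on the path, and changes no other set $M(z)$. In particular:

> $(*)$ If $u$ misses $\alpha$, $z$ misses $\beta$, and the flipped path contains exactly one of $u$ and $z$, then after the flip $u$ and $z$ miss a common color.

**Fans.** A *fan* at $u$ is a sequence $v_0,\dots,v_t$ of distinct neighbors of $u$ such that $uv_0$ is uncolored and, for $1\le i\le t$, the edge $uv_i$ has a color that is missing at $v_{i-1}$. Every nonempty prefix of a fan is a fan.

If $u$ and $v_t$ miss a common color $\gamma$, we can *rotate* the fan: give each $uv_{i-1}$ the old color of $uv_i$, and give $uv_t$ the color $\gamma$. The coloring stays proper, and the set of colored edges grows by exactly the edge $uv_0$.

**Tips.** Given $u$, we build $d(u)$ disjoint fans at $u$ greedily. Go through the uncolored edges $uv$ in a fixed order. For each one, start a new fan with $v$ and apply the following rule for as long as possible.

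> Let $x$ be the last vertex of the current fan. If $u$ has an edge $uy$ of color $c(x)$, and $y$ is in neither the current fan nor an earlier one, append $y$.

Only neighbors joined to $u$ by colored edges are appended, so no starting vertex is taken by another fan. The fans are therefore disjoint. Their last vertices are the *tips* of $u$. Thus $u$ has exactly $d(u)$ distinct tips.

**Lemma 2 (either path works).** *Let $x$ be a tip of $u$, let $\alpha\in M(u)$, and suppose that $\beta=c(x)$ is not in $M(u)$. Let $P$ be either $P(u,\alpha,\beta)$ or $P(x,\beta,\alpha)$. After $P$ is flipped, a prefix of one of the fans can be rotated.*

*Proof.* Let $uy$ be the edge of color $\beta$ at $u$. Since $y$ was not appended after $x$, it lies in one of the fans. It is not first in that fan, because $uy$ is colored. Let $w$ be its predecessor. Then $c(w)=\beta$. Also $w\ne x$, because $x$ has no successor.

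The only edge at $u$ colored $\alpha$ or $\beta$ is $uy$. Hence the flip preserves the fan condition for every consecutive pair, except possibly $(w,y)$.

*Case 1: $P$ contains exactly one of $u$ and $w$.* After the flip, the prefix ending at $w$ is still a fan. By $(*)$ it can be rotated.

*Case 2: $P$ contains both $u$ and $w$, or neither.* After the flip, $uy$ has color $\alpha$ if $P$ contains both, and color $\beta$ if it contains neither. In each case this color is missing at $w$, so all the fans survive.

By definition, $P$ contains $u$ or $x$. If it contained both, then $u$, $w$ and $x$ would be three distinct ends of one path. So it contains exactly one of $u$ and $x$. By $(*)$, the fan ending at $x$ can be rotated. ∎

## 3. The recoloring step

Let $U$ be a set of vertices that contains an end of every uncolored edge. The following step colors one more edge. Colored edges stay colored, so $U$ keeps this property.

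> **Extend$(U)$**
>
> 1. Pick an uncolored edge uniformly at random, and let $u$ be an end of it in $U$.
> 2. Build the fans at $u$. Pick a tip $x$ and a color $\alpha\in M(u)$, uniformly and independently. Put $\beta=c(x)$.
> 3. If $\beta\in M(u)$, rotate the fan ending at $x$. Otherwise flip the **shorter** of $P(u,\alpha,\beta)$ and $P(x,\beta,\alpha)$, and rotate as in Lemma 2.

Let $L$ be the number of edges flipped.

**Lemma 3.** *For every partial coloring with $\lambda\ge1$ uncolored edges, all of which meet $U$,*
$$\mathbb E[L]\le\frac{4h}{\lambda}\,\min\bigl\{q,\sqrt{|U|}\bigr\}.$$

*Proof.* Let $\ell(v,\alpha,\beta)$ be the number of edges of $P(v,\alpha,\beta)$ if $\alpha\in M(v)$, and $0$ otherwise. In both branches of step 3,
$$L=L(u,x,\alpha,\beta):=\min\{\ell(u,\alpha,\beta),\ \ell(x,\beta,\alpha)\}.$$

Let $h_\beta$ be the number of edges of color $\beta$, and fix $\alpha$ and $\beta$. At least half the edges of $P(v,\alpha,\beta)$ have color $\beta$. Each such edge lies on $P(v,\alpha,\beta)$ for at most two vertices $v$, namely the ends of its component. Therefore
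$$\sum_v \ell(v,\alpha,\beta)\le 4h_\beta. \tag{2}$$

*First bound.* A given vertex $u$ is picked with probability at most $d(u)/\lambda$. By (1), a given pair $(u,\alpha)$ is picked with probability at most $1/\lambda$, and hence so is a given triple $(u,\alpha,\beta)$. By (2),
$$\mathbb E[L]\le\frac1\lambda\sum_{\alpha,\beta}\sum_u\ell(u,\alpha,\beta)\le\frac{4hq}{\lambda}.$$

*Second bound.* Let $\pi(\omega)$ be the probability that the step picks the quadruple $\omega=(u,x,\alpha,\beta)$. Each $u\in U$ gives at most $d(u)\,|M(u)|$ quadruples of positive probability. Since $u$ has $d(u)$ distinct tips, each of them satisfies
$$\pi(\omega)\le\frac{d(u)}{\lambda}\cdot\frac1{d(u)}\cdot\frac1{|M(u)|}=\frac1{\lambda\,|M(u)|}.$$
Using (1), we get
$$\sum_\omega\pi(\omega)^2\le\sum_{u\in U}\frac{d(u)}{\lambda^2\,|M(u)|}\le\frac{|U|}{\lambda^2}.$$

Next, $\min\{a,b\}^2\le ab$ for $a,b\ge 0$. Summing over all quadruples and applying (2) twice gives
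$$\sum_\omega L(\omega)^2\le\sum_{\alpha,\beta}\Bigl(\sum_u\ell(u,\alpha,\beta)\Bigr)\Bigl(\sum_x\ell(x,\beta,\alpha)\Bigr)\le\sum_{\alpha,\beta}16\,h_\beta h_\alpha\le16h^2 .$$

By the Cauchy–Schwarz inequality,
$$\mathbb E[L]=\sum_\omega\pi(\omega)L(\omega)\le\frac{\sqrt{|U|}}{\lambda}\cdot4h. \qquad∎$$

**Corollary 4.** *Suppose that $\lambda$ edges are uncolored and that all of them meet $U$. Then repeating Extend$(U)$ completes the coloring in expected time*
$$O\Bigl((h+\lambda q)\log n+h\min\bigl\{q,\sqrt{|U|}\bigr\}\log^2 n\Bigr).$$

*Proof.* At each vertex $v$, keep an adjacency list and two balanced search trees. One tree holds the colored edges at $v$, keyed by color. The other holds $M(v)\cap\{1,\dots,\deg v+1\}$, whose minimum is $c(v)$. Keep the uncolored edges in an array, with each edge storing its position, and delete an edge by swapping it with the last entry.

These structures take $O(h\log n)$ time to build. In $O(\log n)$ time we can then look up a color at a vertex, find $c(v)$, color or uncolor an edge, or sample an uncolored edge. To flip or rotate, we first uncolor the affected edges and then assign their new colors.

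Building the fans, listing $M(u)$ and rotating take $O(q)$ such operations. To find the shorter path, trace the two paths in turn, one edge at a time, and stop when one of them ends. Finding this path, flipping it and deciding which case of Lemma 2 applies take $O(L+1)$ operations.

One step therefore takes $O((q+L)\log n)$ time. Apply Lemma 3 to the current coloring when $\lambda,\lambda-1,\dots,1$ edges remain uncolored. The bound follows from $\sum_{j\le\lambda}1/j=O(\log n)$. ∎

## 4. The recursion

**Lemma 5 (Euler split).** *The edges of a graph can be split into two sets in linear time, so that each vertex of degree $D$ has at most $D/2+1$ edges in each set.*

*Proof.* Join a new vertex to all vertices of odd degree, so that all degrees become even. In each component take a closed Euler tour, starting at the new vertex if the component contains it. Put the edges of the tour into the two sets alternately, and then discard the added edges.

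Each passage through a vertex uses one edge of each set. So an original vertex at which no tour starts has at most $\lceil D/2\rceil$ edges in each set. An original vertex at which a tour starts has even degree, and has at most $(D-2)/2+2=D/2+1$ edges in each set. ∎

The following procedure takes a simple graph $H$ with all degrees less than $q$, and colors its edges with $\{1,\dots,q\}$.

> **Color$(H,q)$.** If $H$ has no edges, return. Otherwise:
>
> 1. Put each vertex into a set $S$ independently with probability $p=\min\{1,\ 3\lceil\log_2 q\rceil/q\}$. Let $U$ consist of $S$ and all vertices that have at least $q-3$ neighbors outside $S$.
> 2. Split $H-U$ into $H_1$ and $H_2$ by Lemma 5. Call Color$(H_1,\lfloor q/2\rfloor)$ and Color$(H_2,\lfloor q/2\rfloor)$. Add $\lfloor q/2\rfloor$ to every color in $H_2$.
> 3. Repeat Extend$(U)$ on $H$ until every edge is colored.

### Proof of Theorem 1

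For the input graph $G$, run Color$(G,\Delta+1)$.

**Correctness.** Whatever $S$ is, every vertex of $H-U$ has degree at most $q-4$ in $H-U$. By Lemma 5, all degrees in $H_1$ and $H_2$ are at most $q/2-1<\lfloor q/2\rfloor$. So the recursive calls are valid. By induction on $q$, step 2 properly colors $H-U$ with at most $2\lfloor q/2\rfloor\le q$ colors. Every remaining edge meets $U$, so step 3 completes the coloring.

**The set $U$ is small.** Fix a call Color$(H,q)$ with $h\ge1$ edges, so that $2\le q\le n$. We claim that every vertex $v$ satisfies
$$\Pr[v\in U]\le\rho:=p+\frac{e^3}{q}=O\Bigl(\frac{\log n}{q}\Bigr).$$

This is clear if $p=1$. Otherwise $q>4$ and $pq\ge3\ln q$. The vertex $v$ has at most $q-1$ neighbors. By a union bound, the probability that some $q-3$ of them all lie outside $S$ is at most
$$\binom{q-1}{q-3}(1-p)^{q-3}\le q^2e^{-pq+3}\le\frac{e^3}{q}.$$
Adding $\Pr[v\in S]=p$ proves the claim.

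**The cost of one call.** Let $\lambda$ be the number of edges of $H$ that meet $U$. The claim gives
$$\mathbb E[\lambda q]\le2\rho hq=O(h\log n)$$
and, by Jensen's inequality,
$$\mathbb E\sqrt{|U|}\le\sqrt{\rho n}=O\Bigl(\sqrt{(n\log n)/q}\Bigr).$$

Apart from the recursive calls, steps 1 and 2 take $O(h\log n)$ time. Corollary 4 applies to step 3, whatever colorings the recursive calls return. Hence the expected time of the call, excluding recursion, is
$$O\Bigl(h\log^2n+h\min\Bigl\{q,\sqrt{(n\log n)/q}\Bigr\}\log^2n\Bigr)=O\bigl(h\,(n\log n)^{1/3}\log^2n\bigr).$$
Here we used $\min\{a,b\}\le(ab^2)^{1/3}$.

**The total cost.** The graphs at each depth of the recursion are edge-disjoint subgraphs of $G$. Since $q$ at least halves from one depth to the next, there are $O(\log n)$ depths. The total expected time is therefore at most
$$T=C\,mn^{1/3}\log^4n$$
for an absolute constant $C$.

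**High probability.** Whenever a run exceeds time $2T$, abandon it and restart with fresh randomness. By Markov's inequality, each run is abandoned with probability at most $1/2$. So, with probability at least $1-n^{-k}$, one of the first $\lceil k\log_2n\rceil$ runs finishes. In that event the total time is $O(mn^{1/3}\log^5n)$. Every run that finishes outputs a proper $(\Delta+1)$-edge coloring. ∎
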